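\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title{The existence of infinite geometric groups\\ of type $\{0,1,s\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A {\it geometric group of type $\{0,1,s\}$} is a $2$-transitive
  permutation group in which the stabilizer of two points fixes exactly
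  $s$ points and is regular on all other points.
  For finite $s$, we show that such a group exists on an infinite set
  if and only if $s$ is an odd power of $2$.
  The examples come from a free construction which builds a Steiner
  system and a group acting on it at the same time.
\end{abstract}

\section{Introduction}

A permutation group $G$ on a set $\Omega$ is {\it geometric} if the
pointwise stabilizer of any finite sequence of points is transitive on
the points which it moves. Pick points $x_1, x_2, \ldots$, each moved by
the stabilizer of its predecessors, and suppose that the stabilizer
becomes trivial after $r$ steps. Let $l_i$ be the number of fixed points
of the stabilizer of $x_1, \ldots, x_i$. These numbers do not depend on
the choices. One calls $r$ the {\it rank} and $\{ l_0, \ldots, l_{r-1} \}$
the {\it type} of $G$, and the type is {\it finite} if all $l_i$ in it
are finite. For instance, the sharply $k$-transitive groups are the
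geometric groups of type $\{ 0, 1, \ldots, k-1 \}$.
Geometric groups go back to Cameron and Deza \cite{CD1979}.
The finite ones were classified by Maund \cite{Maund1989}.

For infinite $\Omega$, the first question is which finite types occur at
all, see Cameron's survey \cite{Cameron1996}.
Tits \cite{Tits1952} and Hall \cite{Hall1954} proved that no infinite
group is sharply $4$-transitive, and Cameron \cite{Cameron1992} extended
this to geometric groups of finite type and rank $4$.
Thus, rank $3$ is the borderline case.
We consider the $2$-transitive groups of rank $3$, that is, the types
$\{ 0, 1, s \}$.

These groups have a simple geometric description.
Call the set of fixed points of the stabilizer of two points a {\it line}.
By $2$-transitivity, all lines have $s$ points and two points lie on
exactly one line. A {\it triangle} is an ordered triple of points which is
not contained in a line. Then $G$ is sharply transitive on triangles, and
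an element which fixes two points fixes their line pointwise.
Conversely, these two properties imply that $G$ is geometric of type
$\{ 0, 1, s \}$. The standard examples are the following.
\begin{enumerate}[(I)]
  \item The sharply $3$-transitive groups, such as $\PGL(2, F)$ for a
  field $F$. Here $s = 2$.
  \item The group $\AGL(2, F)$ on the affine plane over $F$. Here $s = |F|$.
  \item The group $\PGL(3,2)$ on $7$ points and the group $A_7$ on $15$
  points. Here $s = 3$.
\end{enumerate}
So every prime power $s$ occurs for a finite group, but in this list an
infinite group with finite lines has $s = 2$.
Cameron excluded infinite groups with $s = 3$, see \cite{Cameron1996}.
To the best of our knowledge, no infinite example with $2 < s < \infty$
has been found, and the existence problem for larger $s$ has remained
open. We solve it for all $s$.

\begin{Theorem}\label{thm:main}
  Let $s \geq 2$ be an integer. There exists a geometric group of type
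  $\{ 0, 1, s \}$ on an infinite set if and only if $s = 2^e$ for some
  odd $e$.
\end{Theorem}

The existence part follows from Example (I) and the next result, which
shows that examples are plentiful.

\begin{Theorem}\label{thm:exist}
  Let $q = 2^e$, where $e \geq 3$ is odd. Every countable group is
  isomorphic to a subgroup of a geometric group of type $\{ 0, 1, q \}$
  on a countably infinite set.
\end{Theorem}

In particular, the smallest line size after $2$ is $8$.
As a corollary, we obtain examples of every infinite degree, and
$2^{\aleph_0}$ examples of countable degree.

The obstructions come from elements of order $2$ and $3$.
For the construction, we enlarge a group by HNN extensions, one orbit at a
time. This strategy is due to Rips, Segev, and Tent \cite{RST2017}, who
used it for sharply $2$-transitive groups. Tent \cite{Tent2016} gave a
free construction of sharply $3$-transitive groups, which is the case
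$s = 2$. For $s > 2$ there is a new difficulty: a triangle generates an
infinite subspace, so identifying two triangles forces us to identify
infinitely many others. We control this by showing that in a free
completion the relevant subspaces which share a triangle are nested.

We also use Hall's free completion process \cite{Hall1943}, the
coordinatization of Steiner systems by fields as in Ganter and Werner
\cite{GW1980}, a predimension in the style of Hrushovski
\cite{Hrushovski1993}, and a Nielsen-type reduction. For Steiner triple
systems, a reduction of this kind appears in \cite{GRRS2015}.
All facts which we need about these tools are proved below.

\section{Preliminaries}

Groups act on the left, and $\Fix(g)$ denotes the set of fixed points of $g$.
We need the following on finite groups, see \cite{Zassenhaus1935} and
\cite[\S 5.2]{Dembowski1968}.

\begin{Lemma}[Zassenhaus (1935)]\label{lem:zassenhaus}
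  Let $K$ be a sharply $2$-transitive group of finite degree $s$ with
  point stabilizer $\Gamma$. Then $K$ has a regular elementary abelian
  normal subgroup, so $s$ is a prime power. Put $p = 2$ if $s$ is odd, and
  $p = 3$ if $s$ is a power of $4$. In both cases, $\Gamma$ has exactly one
  subgroup of order $p$, and this subgroup is central.
\end{Lemma}
\begin{proof}
  Only the case $p = 3$ needs a comment. The exceptional nearfields have
  odd order. So $\Gamma$ is the multiplicative group of a Dickson nearfield
  of order $s = q_0^k$ with center $\Ff_{q_0}$, where every prime divisor
  of $k$ divides $q_0 - 1$. Hence, $k$ is odd and $q_0$ is a power of $4$.
  Thus, $\Gamma$ has a central subgroup of order $3$. It is unique as the
  Sylow $3$-subgroups of a Frobenius complement are cyclic.
\end{proof}

The rest of this section is only needed for Theorem \ref{thm:exist}.

\begin{Notation}
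  Let $q = 2^e$, where $e \geq 3$ is odd.
\end{Notation}

Note that in $\AGL(1, q)$ an involution fixes no point, an element of odd
order fixes a point, and no element has order $3$.

A {\it space} consists of points and lines such that two points are on at
most one line. Here a line is a set of $q$ points together with a bijection
to $\Ff_q$, given up to $\AGL(1, q)$. Isomorphisms have to respect this
affine structure. Hence, an automorphism which fixes two points of a line
fixes the line pointwise.
Two points are {\it collinear} if they are on a line, and a space is
{\it complete} if any two points are collinear. A {\it triangle} is a
triple of distinct points which is not contained in a line.
A {\it subspace} is a set of points which contains every line that meets it
in at least two points. We write $\gen{Y}$ for the subspace generated by $Y$.
A {\it plane} is a complete subspace which is generated by a triangle.

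Let $u, v$ be two points which are not collinear. To {\it add a line}
means to add $q-2$ new points which form a line with $u$ and $v$, where $u$
and $v$ have coordinates $0$ and $1$. We call $u, v$ the {\it parents} and
the new points the {\it children} of this line.
A {\it free extension} of a space $W$ arises by adding a well-ordered
sequence of lines. The {\it height} of a point is $0$ if it is in $W$, and
otherwise it is the position in this sequence of the line of which it is a
child. Observe that any other line through a child of $\ell$ is added later
than $\ell$. A {\it free completion} is a free extension which is complete.

Consider maps between spaces which on each line are constant or an
isomorphism onto a line. Any such map from $W$ to a complete space extends
uniquely to a free extension of $W$. Hence, the free completion of $W$ is
unique up to a unique isomorphism over $W$. It also follows that if $X$ is a
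free completion of $W$, then it is a free completion of every free extension
of $W$ inside $X$.

We write $\overline{W}$ for the free completion which is built in $\omega$
rounds, where each round joins all pairs that are not collinear at its
beginning. Automorphisms of $W$ extend to $\overline{W}$ and respect
parents and children. For heights, we order the lines within each round
arbitrarily.

\begin{Lemma}\label{lem:trace}
  Let $X$ be a free extension of $W$ and let $D$ be a subspace of $W$.
  Then the subspace of $X$ generated by $D$ meets $W$ in $D$.
\end{Lemma}
\begin{proof}
  Go through the added lines, and adjoin a line to $D$ whenever both of its
  parents are already in $D$. At each stage we have a subspace of the
  current space, and we never adjoin a point of $W$.
\end{proof}

\begin{Lemma}\label{lem:fix}
  Let $g$ be an automorphism of $W$. The fixed points of $g$ in
  $\overline{W}$ form the subspace generated by its fixed points in $W$.
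  If $g$ has odd order and stabilizes an added line, then it fixes this
  line pointwise.
\end{Lemma}
\begin{proof}
  If $g$ fixes a child of $\ell$, then it stabilizes $\ell$ and its pair of
  parents. If it swaps the parents, then it acts on $\ell$ as
  $\lambda \mapsto \lambda + 1$, which has no fixed point. So it fixes both
  parents, and the first assertion follows by induction on the round.
  An element of odd order cannot swap the parents, which shows the second
  assertion.
\end{proof}

In a complete space, call two triangles {\it equivalent} if one arises from
the other by repeatedly permuting the points and replacing two of them by
any two distinct points of their line. Equivalent triangles generate the
same plane. A triangle $T$ is {\it free} if $\gen{T}$ is a free completion
of the space with point set $T$ and no lines. In this case $\gen{T}$ is also
a free completion of any side of $T$ together with the opposite point.
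Hence, a triangle which is equivalent to a free triangle is free.

\begin{Lemma}\label{lem:nielsen}
  Let $X$ be a free completion of $W$. A triangle which generates $X$ is
  equivalent to a triangle which lies in $W$ and generates $W$.
\end{Lemma}
\begin{proof}
  In the equivalence class, choose $T = (a,b,c)$ such that the largest
  height of a point is minimal, and let $c$ attain it. If $T$ is in $W$,
  then we are done by Lemma \ref{lem:trace}. So suppose that $c$ is a child
  of a line $\ell$ with parents $u, v$. Let $X^-$ and $X^+$ be the spaces
  just before and just after $\ell$ is added.

  If $a \in \ell$, then $b \in X^-$ and $T$ is equivalent to $(u, b, v)$,
  which contradicts minimality. The same holds for $b \in \ell$.
  Hence, $a$ and $b$ are in $X^-$ and not on $\ell$.
  Let $D$ be the subspace of $X^-$ which they generate, so $D = \{a,b\}$ or
  $D$ is a line. If $D$ meets $\ell$, say in $u$, then $D$ is a line.
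  For $b' \in D \setminus \{ u \}$, the triangle $T$ is then equivalent to
  $(u, b', c)$ and to $(u, b', v)$, which again contradicts minimality.
  So $D$ misses $\ell$, and $D \cup \{ c \}$ is a subspace of $X^+$.
  By Lemma \ref{lem:trace}, $u \notin \gen{T}$. But $T$ generates $X$.
\end{proof}

A {\it frame} is one of the following spaces: three points and no line, a
line and one further point, or two concurrent lines. A frame is a free
extension of each of its triangles.
We call $W$ a {\it Helly space} if any three pairwise collinear points of
$W$ lie in a complete subspace of $W$.

\begin{Lemma}\label{lem:helly}
  In a Helly space, a triangle generates a plane or a frame.
\end{Lemma}
\begin{proof}
  If no two points of the triangle are collinear, then it is a frame.
  Otherwise, it consists of two points of a line $L$ and a point $c$.
  If $c$ is collinear with no point of $L$, then $L \cup \{ c \}$ is a
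  subspace. So let $M$ be a line through $c$ and a point $x \in L$.
  If $L \cup M$ is not a subspace, then some $y \in L \setminus \{ x \}$ is
  collinear with some $z \in M \setminus \{ x \}$. A complete subspace
  through $x, y, z$ contains $L \cup M$, so the triangle generates a plane.
\end{proof}

A plane of $\overline{W}$ is {\it old} if it lies in $W$, and {\it new}
otherwise. The old planes are exactly the planes of $W$.

\begin{Proposition}\label{prop:new}
  Let $W$ be a Helly space and let $S$ be a new plane of $\overline{W}$.
  \begin{enumerate}[(i)]
    \item The plane $S$ is a free completion of a frame which is invariant
    under all automorphisms of $W$ that stabilize $S$.
    \item Every triangle which generates $S$ is free.
    \item The plane $S$ contains no old plane.
    \item The planes which contain $S$ form a finite chain.
  \end{enumerate}
\end{Proposition}
\begin{proof}
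  Let $S_0$ consist of $S \cap W$, with the lines of $W$ in it, and of all
  points of $S$ which are children of a line that is not contained in $S$.
  The latter are on no line of $S_0$. So $S_0$ is a Helly space, and it is
  invariant as required. If we add the remaining lines of $S$ in their given
  order, then we see that $S$ is a free completion of $S_0$.
  By Lemma \ref{lem:nielsen}, any triangle which generates $S$ is equivalent
  to a triangle which generates $S_0$. If $S_0$ were complete, then
  $S = S_0 \subseteq W$. Hence, $S_0$ is a frame by Lemma \ref{lem:helly}.
  This shows (i) and (ii). As $S \cap W \subseteq S_0$, it also shows (iii).

  For (iv), let $T$ be a triangle which generates $S$. For a height $\alpha$,
  let $T_\alpha$ be the set which we obtain from $T$ by repeatedly replacing
  each point of height larger than $\alpha$ by the two parents of its line.
  Only finitely many sets $T_\alpha$ occur, and
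  $T \subseteq \gen{T_\alpha} \subseteq \gen{T_\beta}$ for $\beta < \alpha$.
  In particular, $T_\alpha$ contains a triangle.
  It suffices to show that each plane $R \supseteq S$ equals some
  $\gen{T_\alpha}$.

  The plane $R$ is new. Let $\alpha$ be the largest height of a point of its
  frame $R_0$. A point of $R$ of larger height is a child of a line in $R$.
  Hence, $T_\alpha \subseteq R$. If $\alpha = 0$, then
  $T_\alpha \subseteq R_0$, and any triangle in $R_0$ generates $R$.
  Now let $\alpha > 0$, and let $c \in R_0$ have height $\alpha$.
  Then $c$ is the only point of $R$ of this height, and it is on no line of
  $R_0$. So $R_0 \setminus \{ c \}$ spans a line $L$ of $\overline{W}$.
  By induction on the height, all points of $R$ of height less than $\alpha$
  are on $L$. Hence, a triangle in $T_\alpha$ consists of $c$ and two points
  of $L$, so it generates $R$.
\end{proof}

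\section{Proof of Theorem \ref{thm:main}}

Here we show that the condition on $s$ is necessary. Sufficiency follows
from Example (I) and Theorem \ref{thm:exist}, which we prove in
Section \ref{sec:exist}.

\begin{Assumption}
  The group $G$ is geometric of type $\{ 0, 1, s \}$ on an infinite set
  $\Omega$, and $s$ is not an odd power of $2$.
\end{Assumption}

The stabilizer of a line induces a sharply $2$-transitive group on it.
Hence, $s$ is odd or a power of $4$. Let $p \in \{ 2, 3 \}$ be as in
Lemma \ref{lem:zassenhaus}, so $s \equiv 1 \pmod{p}$. Thus, an element of
order $p$ has a fixed point on every line which it stabilizes.

For a point $x$ on a line $L$, let $\Gamma_{x,L}$ be the group induced on
$L$ by the stabilizer of $x$ and $L$. It is regular on
$L \setminus \{ x \}$. Choose an element of order $p$ in one of these groups.
As it is central, conjugation by $G$ gives a well-defined element
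$\omega_{x,L}$ in each of them. If $g^p = 1$ and $g$ stabilizes $x$ and $L$,
then $g$ acts on $L$ as $\omega_{x,L}^i$ for some $i \in \Ff_p$. We call $i$
the {\it multiplier} of $g$ on $L$.

Let $L$ and $M$ be two lines through $x$. The group which stabilizes both is
regular on $(L \setminus \{ x \}) \times (M \setminus \{ x \})$, so it is
$\Gamma_{x,L} \times \Gamma_{x,M}$.

\begin{Notation}
  Let $E(L, M)$ be the set of all $g$ with $g^p = 1$ which stabilize $L$ and $M$.
\end{Notation}

\noindent
This is a group, and the two multipliers identify it with $\Ff_p^2$.
A {\it reflection} is an element of order $p$ which fixes a line pointwise,
its {\it axis}. For instance, the element $(0,1)$ of $E(L,M)$ is a reflection
with axis $L$.

\begin{Lemma}\label{lem:reflection}
  A reflection stabilizes only finitely many lines. In particular, one of its
  orbits is not contained in a line.
\end{Lemma}
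\begin{proof}
  Let $r$ be a reflection with axis $L$. Every $r$-invariant line meets $L$.
  Fix an invariant line $M \neq L$ through $x \in L$, and let $M' \neq L, M$
  be another one through $x$. The abelian group $E(M, M')$ contains $r$, so it
  stabilizes $\Fix(r) = L$. Hence, $E(M, M') = E(M, L)$. As $E(M, M')$
  contains a reflection with axis $M'$, there are only finitely many choices
  for $M'$. This shows the first assertion. If all orbits were contained in
  lines, then $\Omega$ would be the union of the invariant lines, and thus
  finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, necessity]
  If $s$ is odd, then $p = 2$. All orbits of an involution are contained in
  lines, which contradicts Lemma \ref{lem:reflection}. So let $p = 3$.

  \medskip

  {\bf Claim 1:} If $g$ has order $3$ and is not a reflection, then all of its
  orbits are contained in lines.

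  \medskip

  An element which rotates a triangle is determined by this triangle. So all
  such elements are conjugate. By Lemma \ref{lem:reflection}, the reflections
  are among them. Hence, all of them are reflections. This shows Claim 1.

  \medskip

  Fix a triangle $(x,y,z)$, and let $L$, $M$, and $J$ be the lines $xy$, $xz$,
  and $yz$. Let $g \in E(L, M)$ have multipliers $(1, -1)$.

  \medskip

  {\bf Claim 2:} The element $g$ is a reflection.

  \medskip

  Otherwise, $\Fix(g) = \{ x \}$. By Claim 1, every other point is on a
  $g$-invariant line, and this line contains $x$. So $g$ lies in the
  intersection $Z$ of the groups $E(L', M')$, taken over all pairs of lines
  through $x$. The group $Z$ is normal in $G_x$, and it contains no reflection
  by Lemma \ref{lem:reflection}. Hence, $Z = \gen{g}$. As $G_x$ is
  $2$-transitive on the lines through $x$, the multipliers of $g$ on any two of
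  these lines are nonzero and add up to $0$. For three lines, this is
  impossible in $\Ff_3$. This shows Claim 2.

  \medskip

  Let $N$ be the axis of $g$. It contains $x$ and differs from $L$ and $M$.
  Let $t$ be the involution which fixes $x$ and swaps $y$ and $z$. It swaps $L$
  and $M$, so it inverts $g$ and stabilizes $N$. As $\Gamma_{x,N}$ has odd
  order, $\Fix(t) = N$.

  Let $K$ be the stabilizer of $x$ and $J$. It acts faithfully and sharply
  $2$-transitively on $J$. Its regular normal subgroup $Q$ is an abelian
  $2$-group of odd index, so $t \in Q$. Hence, $Q$ stabilizes $N$. Again as
  $\Gamma_{x,N}$ has odd order, $N$ is the set of fixed points of $Q$.
  Thus, $K$ stabilizes $N$.

  Let $\gamma \in K_y$ have order $3$. It fixes $x$ and $y$, so it is an element
  of $E(L, N)$ with axis $L$. Let $\gamma'$ be the element $(0,1)$ of $E(L, M)$.
  It commutes with $g$, so it is an element of $E(L, N)$ with axis $L$ as well.
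  Hence, $\gen{\gamma} = \gen{\gamma'}$. So $\gamma'$ stabilizes both $J$ and
  $M$, and it fixes their common point $z$. But $\gamma'$ has multiplier $1$
  on $M$, a contradiction.
\end{proof}

\section{The Free Plane}

Let $B$ be the free completion of three points $e_1, e_2, e_3$. It is countably
infinite. By Proposition \ref{prop:new}, all triangles of $B$ are free, and the
planes through a given triangle form a finite chain. In particular, $\Aut(B)$ is
countable and transitive on the triangles which generate $B$. Our construction
starts from this group, so we need to know its fixed points.

A {\it configuration} $D$ is a finite set of points of $B$ together with some of
the lines of $B$ which are contained in it. Put
\[
  \delta(D) = \#\{ \text{points of } D \} - (q-2) \cdot \#\{ \text{lines of } D \}.
\]
Clearly, $\delta(D \cup D') + \delta(D \cap D') = \delta(D) + \delta(D')$.
We call $D$ {\it tight} if it contains a triangle and $\delta(D) = 3$, and
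{\it spanning} if it generates $B$. Every finite set of points lies in a tight
spanning configuration: take $e_1, e_2, e_3$ and all lines which are needed to
create its points.

\begin{Lemma}\label{lem:tight}
  \begin{enumerate}[(i)]
    \item If $D$ contains a triangle, then $\delta(D) \geq 3$.
    If $D$ is tight and spanning, then $B$ is a free completion of $D$.
    \item The union and the intersection of two tight configurations with a
    common triangle are tight.
    \item Among the tight spanning configurations which contain a given
    triangle $T$, there is one, denoted by $D(T)$, which lies in all others.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  Remove the line of $D$ which was added last, together with its children. These
  are on no other line of $D$. This preserves $\delta$ and the existence of a
  triangle. We repeat this until no line is left and see that $\delta(D) \geq 3$.
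  In case of equality, $D$ is a free extension of a triangle. If $D$ is spanning,
  then this triangle is free and generates $B$. This shows (i), and (ii) follows.

  For (iii), let $D$ and $D'$ be tight and spanning, and let both contain $T$.
  By (ii), it suffices to show that $D \cap D'$ is spanning. View $B$ as a free
  completion of $D$. Apply the same removal to the lines of $D \cup D'$ which are
  not in $D$. As $\delta(D \cup D') = \delta(D)$, we end with $D$. So $D \cup D'$
  is a free extension of $D$ by lines of $D'$. A parent of such a line is in $D'$,
  so it is in $D \cap D'$ or a child of an earlier one of these lines.
  Hence, $D \cap D'$ generates $D'$, and thus $B$.
\end{proof}

\begin{Lemma}\label{lem:frame}
  Let $g \in \Aut(B)$ have finite order. Then $B$ is a free completion of a
  $g$-invariant frame.
\end{Lemma}
\begin{proof}
  Take a tight configuration which contains the $g$-orbits of $e_1, e_2, e_3$.
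  By Lemma \ref{lem:tight}, the union of its images under $\gen{g}$ is tight.
  So there exists a $g$-invariant tight spanning configuration. Let $D$ be a
  minimal one. It suffices to show that $D$ is a frame. This is clear if $D$ has
  no lines.

  Otherwise, call a point of $D$ {\it private} if it is on exactly one line of $D$.
  The line $\ell$ of $D$ which was added last has at least $q-2$ private points.
  Suppose that it has exactly $q-2$. Remove all lines in the $g$-orbit of $\ell$,
  together with their private points. Two points of each removed line remain. So we
  obtain a smaller $g$-invariant tight spanning configuration, a contradiction.
  Hence, we can remove $\ell$ together with $q-1$ private points. The rest has
  $\delta = 2$, so it contains no triangle. Thus, it consists of two points or of
  one line, and it contains a point of $\ell$. Hence, $D$ is a frame.
\end{proof}

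\begin{Proposition}\label{prop:autB}
  \begin{enumerate}[(i)]
    \item No nontrivial automorphism of $B$ fixes a triangle.
    \item In $\Aut(B)$, an involution fixes exactly one point, an element of order
    $3$ fixes no point, and a nontrivial element of odd order stabilizes at most
    two lines.
    \item The stabilizer in $\Aut(B)$ of a plane $S \neq B$ is finite.
  \end{enumerate}
\end{Proposition}
\begin{proof}
  Let $g \neq 1$ have finite order, and let $D$ be a frame as in
  Lemma \ref{lem:frame}. The fixed points of $g$ in $D$ contain no triangle, as this
  triangle would generate $B$. By Lemma \ref{lem:fix}, $\Fix(g)$ contains no
  triangle. An automorphism which fixes a triangle $T$ stabilizes the finite spanning
  configuration $D(T)$, so it has finite order. This shows (i).

  For (ii), we use Lemma \ref{lem:fix} again. An involution which stabilizes a line
  fixes all or none of its points. So an involution fixes exactly one point in each
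  of the three types of frames. An element of order $3$ acts trivially on a frame
  with a line. So it rotates the three points of $D$ and fixes no point.
  Now let $g$ have odd order. An invariant line is a line of $D$ or equal to
  $\Fix(g)$. If $D$ has two lines, then $\Fix(g)$ is their common point or one of
  them. Hence, there are at most two invariant lines.

  For (iii), let $T$ be a triangle which generates $S$. Let $\mathcal{K}$ be the set
  of lines of $D(T)$ which are not contained in $S$. Let $T'$ be another triangle
  which generates $S$. As $T$ is free, $S$ contains a tight configuration $E$ through
  $T$ and $T'$. By Lemma \ref{lem:tight}, $D(T') \subseteq D(T) \cup E$.
  By symmetry, $\mathcal{K}$ does not depend on $T$. So it is invariant under the
  stabilizer of $S$.

  The part of $D(T)$ in $S$ has $\delta \geq 3$, and $D(T)$ has a point outside of
  $S$. A line in $\mathcal{K}$ has at least $q-1$ points outside of $S$. So
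  $|\mathcal{K}| \leq 1$ would imply $\delta(D(T)) \geq 4$. Hence, the lines in
  $\mathcal{K}$ cover a finite set which contains a triangle. By (i), the stabilizer
  of $S$ acts faithfully on this set.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}} \label{sec:exist}

Let a countable group $G$ act by automorphisms on a countable Helly space $W$ which
has $B$ as one of its planes. A plane of $W$ is {\it standard} if it is $gB$ for some
$g \in G$. The {\it depth} of a plane is the number of nonstandard planes which
contain it. We call $(G, W)$ {\it admissible} if the following holds.
\begin{enumerate}[({A}1)]
  \item Every triangle which generates a plane is free.
  \item For $g \neq 1$, the set $\Fix(g)$ is empty, a point, or a line.
  \item The stabilizer $G_B$ induces $\Aut(B)$ on $B$.
  \item All depths are finite. If two planes $S$ and $S'$ share a triangle and $S$ is
  nonstandard, then $S \subseteq S'$, or $S' \subseteq S$ and $S'$ is nonstandard.
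  \item Nonstandard planes have finite stabilizers.
  \item An involution fixes at most one point, an element of order $3$ fixes no point,
  and a nontrivial element of odd order stabilizes at most two lines.
\end{enumerate}
Our goal is an admissible pair in which the space is complete and all planes are
standard. Lemmas \ref{lem:seed} and \ref{lem:complete} provide a starting point, and
Proposition \ref{prop:step} lets us decrease the depth of any nonstandard plane.

\begin{Lemma}\label{lem:seed}
  Let $H$ be a countable group. Then there exists an admissible pair $(G, W)$ with
  $H \leq G$.
\end{Lemma}
\begin{proof}
  Let $G$ be the free product of $\Aut(B)$ and $H$. Let $W$ be the induced $G$-space,
  that is, the disjoint union of copies of $B$ indexed by the cosets of $\Aut(B)$.
  A free factor meets its other conjugates trivially, so a nontrivial element stabilizes
  at most one copy. The standard planes are the copies. Now (A1) to (A6) follow from
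  Propositions \ref{prop:new} and \ref{prop:autB}.
\end{proof}

\begin{Lemma}\label{lem:complete}
  If $(G, W)$ is admissible, then so is $(G, \overline{W})$. The depths of the old
  planes do not change.
\end{Lemma}
\begin{proof}
  By Lemma \ref{lem:fix} and (A2), a nontrivial element has no fixed points outside of
  $W$, and it stabilizes no added line if its order is odd. This shows (A2) and (A6).
  Condition (A3) is unchanged. The rest follows from Proposition \ref{prop:new}.
  Part (ii) shows (A1). By part (iii), two planes with a common triangle are both old or
  both new. New planes are nonstandard, so part (iv) shows (A4). By part (i), the
  stabilizer of a new plane acts on a frame. This action is faithful by (A2), which
  shows (A5).
\end{proof}

\begin{Lemma}\label{lem:inside}
  Let $(G, X)$ be admissible and let $X$ be complete. Suppose that $g \neq 1$ has finite
  order and stabilizes a plane $S$. Then $\Fix(g) \subseteq S$. If $g$ has odd order,
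  then all $g$-invariant lines are in $S$.
\end{Lemma}
\begin{proof}
  By (A1), $S$ is isomorphic to $B$. By Lemma \ref{lem:frame}, it contains a
  $g$-invariant frame $D$. If $g$ has even order, then some power of $g$ is an
  involution. It fixes a point of $D$ and, by (A6), no other point.

  So let $g$ have odd order. If $D$ has no line, then $g$ has order $3$ by (A2).
  By (A6), it fixes no point, and hence it stabilizes no line.
  If $D$ consists of two lines through a point $x$, then $g$ stabilizes both.
  If $D$ consists of a line $M$ and a point $x$, then $g$ fixes $x$ and some $y \in M$,
  so it stabilizes $M$ and $xy$. In both cases, (A6) shows that we have found all
  invariant lines. Any fixed point other than $x$ spans an invariant line with $x$,
  so it is in $S$.
\end{proof}

For the next proof we use the following standard facts, see \cite{Serre1980}.
An HNN extension contains its base group and acts on its Bass--Serre tree, preserving
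the orientation of the edges. An element which fixes no vertex has infinite order and an
axis, and this axis lies in every nonempty invariant subtree. The vertices fixed by any
other element form a subtree which meets every nonempty invariant subtree. Finally, three
pairwise intersecting subtrees of a tree have a common vertex.

\begin{Proposition}\label{prop:step}
  Let $(G, X)$ be admissible, let $X$ be complete, and let $A$ be a maximal nonstandard
  plane. Then there exists an admissible pair $(G', X')$ such that $X'$ is complete,
  $G \leq G'$, and $X$ is a subspace of $X'$ on which $G$ acts as before.
  The depth of a plane of $X$ does not increase, and it decreases for the planes in $A$.
\end{Proposition}
\begin{proof}
  By (A5), the stabilizer $C$ of $A$ is finite. By (A1), there exists an isomorphism
  $f: A \rightarrow B$. By (A2) and (A3), for each $c \in C$ there is a unique
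  $\varphi(c) \in G_B$ which acts on $B$ as $f c f^{-1}$, and $\varphi$ is an injective
  homomorphism. Put
  \[
    G' = \gen{G, \tau \mid \tau c \tau^{-1} = \varphi(c) \text{ for all } c \in C}.
  \]
  The Bass--Serre tree $\cT$ has the cosets $gG$ as its vertices. Its edges are the cosets
  $gC$, where $gC$ is directed from $gG$ to $g\tau^{-1}G$.
  Let $W$ be the quotient of $G' \times X$ by the identifications
  \[
    (gh, x) = (g, hx) \quad \text{and} \quad (g\tau, a) = (g, f(a))
  \]
  for $g \in G'$, $h \in G$, $x \in X$, and $a \in A$. The group $G'$ acts on $W$ by left
  multiplication.

  The first identification produces one copy $X_v$ of $X$ for each vertex $v$, and the
  stabilizer of $v$ acts on $X_v$ as $G$ acts on $X$. We identify $X$ with the copy at the
  vertex $G$. We call a plane of $X_v$ {\it $v$-standard} if it is standard for this
  action, and we write $d_v$ for the corresponding depth.
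  For each edge from $v$ to $w$, the second identification glues a translate of $A$ in
  $X_v$ to a $w$-standard plane of $X_w$ by an isomorphism. This is well-defined by the
  choice of $\varphi$. We call the result the {\it edge plane}.

  As $\cT$ is a tree, each $X_v$ embeds into $W$, and $X_v \cap X_w$ is the intersection of
  the edge planes on the path from $v$ to $w$ when $v \neq w$. So the vertices whose copy
  contains a given point form a subtree. Take the lines of all copies as the lines of $W$.
  Two copies through two given points join them by the same line, as all edge planes are
  complete. Hence, $W$ is a space. Three pairwise collinear points lie in a common copy. So
  $W$ is a Helly space, and its planes are the planes of the copies. This shows (A1) for
  $(G', W)$, and (A3) is inherited.

  For a plane $S$, let $\cT_S$ be the subtree of all $v$ with $S \subseteq X_v$.

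  \medskip

  {\bf Claim 1:} There is a unique vertex $v(S)$ of $\cT_S$ at which no edge of $\cT_S$
  starts. All edges of $\cT_S$ point towards $v(S)$, and $d_v(S)$ strictly decreases along
  them.

  \medskip

  As $C$ is the full stabilizer of $A$, distinct edges starting at $v$ have distinct edge
  planes. These are maximal nonstandard planes of $X_v$. By (A4), no two of them share a
  triangle. So at most one edge of $\cT_S$ starts at $v$. Suppose that there is one, with
  end $w$ and edge plane $E$. By (A4) in $X_v$, the number $d_v(S)$ counts all planes $R$
  with $S \subseteq R \subseteq E$. As $E$ is $w$-standard, (A4) in $X_w$ shows that
  $d_w(S)$ only counts planes $R$ with $S \subseteq R \subsetneq E$. Hence,
  $d_w(S) < d_v(S)$. So every directed path in $\cT_S$ ends. In a tree in which at most one
  edge starts at each vertex, there is at most one vertex at which no edge starts.
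  This shows Claim 1.

  \medskip

  In particular, the stabilizer of $S$ in $G'$ fixes $v(S)$. If $S$ is $v$-standard, then
  $d_v(S) = 0$ by (A4), so $v = v(S)$. Hence, $S$ is standard for $(G', W)$ if and only if
  it is $v(S)$-standard. Thus, $(G', W)$ inherits (A5).

  \medskip

  {\bf Claim 2:} The pair $(G', W)$ satisfies (A4), and the depth of a plane $R$ is at most
  $d_{v(R)}(R)$.

  \medskip

  Let $S$ be nonstandard, put $v = v(S)$, and let $R \subseteq S$ be a plane. Suppose that
  $R$ lies in the plane $E$ of an edge starting at $v$. By (A4) in $X_v$ and the maximality
  of $E$, we find $S \subseteq E$, a contradiction. Hence, $v(R) = v$. By (A4) in $X_v$, the
  plane $R$ is not $v$-standard, so it is nonstandard. We also see that every nonstandard
  plane through $R$ is counted by $d_{v(R)}(R)$.

  It remains to show that $S$ is comparable with any plane $S'$ which shares a triangle with
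  it. Let $R$ be the plane of this triangle, and let $w_0$ be the vertex of $\cT_{S'}$ which
  is closest to $v$. If $w_0 = v$, then we apply (A4) in $X_v$. Otherwise, Claim 1 gives a
  directed path $w_0, w_1, \ldots, w_k = v$ in $\cT_R$. Its edge planes $E_1, \ldots, E_k$ all
  contain $R$. The plane $E_i$ is $w_i$-standard, but not $w_{i-1}$-standard. By the choice
  of $w_0$, we have $S' \nsubseteq E_1$. So (A4) in the copies
  $X_{w_0}, \ldots, X_{w_k}$ shows, one inclusion at a time, that
  \[
    S' \supseteq E_1 \supseteq \cdots \supseteq E_k \supseteq S.
  \]
  This shows Claim 2.

  \medskip

  {\bf Claim 3:} The pair $(G', W)$ satisfies (A2) and (A6).

  \medskip

  Let $g \in G'$ be nontrivial. The subtree of a fixed point of $g$ is $g$-invariant, and so
  is the subtree of an invariant line. First suppose that $g$ fixes no vertex. Then $g$ has
  infinite order, and $\Fix(g)$ is a subspace of $X_v$ for any $v$ on its axis. If $\Fix(g)$
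  contained a triangle, then $g$ would stabilize a plane $S$ and fix $v(S)$. So $\Fix(g)$ is
  empty, a point, or a line.

  Now suppose that the subtree $F$ of fixed vertices is not empty. Every fixed point and every
  invariant line lies in $X_v$ for some $v \in F$. Consider an edge of $F$. Its stabilizer is
  conjugate to $C$, so $g$ has finite order and stabilizes the edge plane. By
  Lemma \ref{lem:inside}, applied at both ends, $g$ has the same fixed points in both copies.
  If its order is odd, then it also has the same invariant lines in both copies. Hence, all of
  these lie in a single $X_v$ with $v \in F$, where (A2) and (A6) hold. This shows Claim 3.

  \medskip

  Thus, $(G', W)$ is admissible. Put $X' = \overline{W}$ and apply Lemma \ref{lem:complete}.
  By Claims 1 and 2, the depth of a plane $S$ of $X$ does not increase. If $S \subseteq A$,
  then an edge of $\cT_S$ starts at the vertex $G$, so the depth decreases.
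\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
  Let $H$ be a countable group. By Lemmas \ref{lem:seed} and \ref{lem:complete}, there exists an
  admissible pair $(G_0, X_0)$ with $H \leq G_0$ and $X_0$ complete. Given $(G_n, X_n)$, pick a
  plane $S_n$ of $X_n$. If $S_n$ is standard, then we change nothing. Otherwise, we obtain
  $(G_{n+1}, X_{n+1})$ from Proposition \ref{prop:step}, applied to a maximal nonstandard plane
  through $S_n$. Each $X_n$ has countably many planes. So we can arrange that every plane of every
  $X_n$ is picked infinitely often. As depths are finite and never increase, every plane eventually
  has depth $0$, that is, it becomes standard.

  Put $G = \bigcup G_n$ and $X = \bigcup X_n$. Then $X$ is a countably infinite complete space on
  which $G$ acts by automorphisms. Any triangle $T$ generates a plane $gB$. By (A1) and (A3), some
  element of $G_B$ maps $(e_1, e_2, e_3)$ to $g^{-1}T$. So $G$ is transitive on triangles. By (A2),
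  no nontrivial element fixes a triangle, and an element which fixes two points fixes their line
  pointwise. Hence, $G$ is geometric of type $\{ 0, 1, q \}$.
\end{proof}

\section{The Number of Examples}

\begin{Corollary}
  Let $q = 2^e$, where $e \geq 3$ is odd. There exist geometric groups of type $\{ 0, 1, q \}$ of
  every infinite degree. In countable degree, there exist $2^{\aleph_0}$ of them which are pairwise
  non-isomorphic as abstract groups.
\end{Corollary}
\begin{proof}
  Being a geometric group of type $\{ 0, 1, q \}$ is a first-order property of the pair
  $(G, \Omega)$. As $G$ is regular on triangles, $|G| = |\Omega|$ whenever $\Omega$ is infinite.
  So the first assertion follows from Theorem \ref{thm:exist} and the L\"owenheim--Skolem theorem.
  There are $2^{\aleph_0}$ finitely generated groups up to isomorphism \cite{Neumann1937}, while a
  countable group has only countably many finitely generated subgroups. Hence,
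  Theorem \ref{thm:exist} also implies the second assertion.
\end{proof}

\section{Future Work}

Several natural questions remain.
\begin{itemize}
  \item Determine the finite types $\{ 0, m, ms \}$ with $m > 1$ which occur for infinite groups.
  These belong to the imprimitive geometric groups of rank $3$. The stabilizer of a line now
  induces a finite geometric group of rank $2$, so more finite subgroups have to be controlled.
  \item Decide whether an infinite geometric group of type $\{ 0, 1, 8 \}$ can be finitely generated,
  simple, or linear. For $s = 2$, the groups $\PGL(2, F)$ are linear, but we know of no algebraic
  example with $2 < s < \infty$.
  \item In our examples, every triangle generates a free plane. Is there an infinite example with
  $2 < s < \infty$ in which every triangle generates the whole space?
\end{itemize}

\end{document}
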